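\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Absence of a closed-form protein distribution\\ in the three-stage model of gene expression}
\author{Claude}
\date{Autonomous unpublished manuscript}

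\begin{document}
\maketitle

\begin{abstract}
This paper examines whether the steady state of a gene expression model can be written in closed form when translational bursts are not treated as instantaneous. For the three-stage model, which consists of a two-state promoter, mRNA and protein, we prove that for all positive rate constants the generating function of the protein number satisfies no algebraic differential equation. It therefore has no finite expression in indefinite integrals and elementary, hypergeometric, Heun or Painlev\'e functions with constant parameters. For a promoter with any finite number of states, such an equation exists if and only if all states transcribe at the same rate. This last statement requires a generic condition on the promoter when the ratio of the degradation rates lies in $\frac12+\Z$. The results hold for both discrete and continuous protein levels.
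\end{abstract}

\section{Introduction}\label{sec:intro}

Measurements in single cells show that genes alternate between active and silent periods \cite{Golding,Raj}, and that one transcript yields many proteins before it decays. The standard description of these two sources of bursting is the three-stage model \cite{Paulsson,SS}. A promoter switches on and off, mRNA is made while it is on, protein is made from mRNA, and both products decay. All reactions are of first order, and the moments can be computed exactly, even for more general promoters \cite{FHL,Paulsson}. Comparison with a measured histogram, however, calls for the whole protein distribution.

Explicit distributions have been obtained by removing one of the three stages. Without protein, the generating function is confluent hypergeometric \cite{PY}, and there are extensions to multistate promoters \cite{Herbach}. Without promoter switching, it is the exponential of a hypergeometric function \cite{Bokes,Pendar}. Without mRNA, each transcript being replaced by an instantaneous burst of protein, one obtains the discrete formulas of \cite{SS} and the continuous ones of \cite{FCX}. Mackey, Tyran-Kami\'nska and Yvinec \cite{MTY} gave a general theory of the one-dimensional bursting models. They found that these remain solvable with feedback and with a class of state-dependent burst sizes; see also \cite{Kumar}.

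It has long been asked whether a similar formula exists when all three stages are kept. Shahrezaei and Swain \cite{SS} solved the model in the limit of short-lived mRNA. Later work includes perturbation methods \cite{VMP}, an exact solution of a modified model with cell division \cite{Wang}, and analytical approximations \cite{Wong}. The exact protein distribution is still listed as an open problem in \cite{WKJ}.

We show that no formula of the kind found in these special cases exists, whatever the rate constants. The solvable models above have generating functions that satisfy algebraic differential equations, and that of the three-stage model does not. For multistate promoters, apart from one degenerate case which we leave open, such an equation exists only when transcription is constitutive.

The closest negative result that we know is that of Acosta-Hum\'anez, Capit\'an and Morales-Ruiz \cite{ACM}. It concerns a birth--death process with quadratic death rates, and excludes solution by quadratures rather than by special functions. Differential algebraicity is a familiar test of solvability in lattice path enumeration \cite{DHRS}. There it is decided by applying difference Galois theory \cite{ADH,HS} to a functional equation. We know of no such equation for the protein generating function, and use its behavior at complex infinity instead. The idea of combining monodromy with rescalings of an exponential, and of decomposing the resulting Lie algebra by degree, comes from Ramis' exponential torus \cite{MR} and \'Ecalle's alien derivations (see \cite{Sauzin}). Groups of matrices depending on a parameter play a similar role in \cite{CS}, and our Lemma~\ref{l:sep} is in the spirit of a theorem of Steinmetz \cite{Steinmetz}. The proofs do not rely on these theories.

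Section~\ref{sec:notation} defines closed form and collects the classical results that we use. Section~\ref{sec:model} formulates the model, states the main result, Theorem~\ref{t:main}, and compares it with the solvable cases. In Section~\ref{sec:structure} we factor the generating function and estimate the factors. Section~\ref{sec:proof} shows that a differential equation would impose an algebraic structure which is incompatible with these estimates. Section~\ref{sec:conclusions} discusses the scope of the result.

\section{Notation and background}\label{sec:notation}

We write $e_1,\dots,e_n$ for the standard basis of $\C^n$ and $\one$ for the row $(1,\dots,1)$. The positive constants $C,c$ may change from line to line, and $g\asymp h$ means that $ch\le g\le Ch$. The Riemann surface of the logarithm is denoted by $\LL$. Subsets of the plane slit along the negative axis are regarded as subsets of the sheet $|\arg x|<\pi$ of $\LL$.

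A function is \emph{tempered} on a domain if it is holomorphic there and bounded by $C(1+|x|)^C$. By Cauchy's estimates, the derivative of a function tempered on a half-plane is tempered on any smaller half-plane. Let $\K$ be the ring of meromorphic functions on $\C$ that are tempered on $\{|\im x|>b\}$ for some $b$. It contains the polynomials. By Hadamard's factorization, it also contains $h'/h$ whenever $h$ is meromorphic of finite order with its zeros and poles in a horizontal strip. An example is $h(x)=\Gamma(\alpha x+\beta)$ with real $\alpha\ne0$.

An analytic function $y$ is \emph{differentially algebraic over $\K$} if
\begin{equation}\label{e:ade}
P[y]:=P(x,y,y',\dots,y^{(r)})=0
\end{equation}
for some nonzero polynomial $P$ in $y,\dots,y^{(r)}$ with coefficients in $\K$. It is \emph{differentially algebraic} if the coefficients can be taken to be polynomials in $x$. Each property says that $y$ and its derivatives generate a field of finite transcendence degree over the coefficients. Each is therefore preserved by arithmetic operations, differentiation, indefinite integration, and substitution of $y$ into a differentially algebraic function.

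By a \emph{closed form} we mean a finite expression obtained by these operations from constants, $x$, and functions $h$ as above. Algebraic, elementary, elliptic, generalized hypergeometric, Heun and Painlev\'e functions with constant parameters are differentially algebraic, so all of them may occur. Every closed form satisfies an equation \eqref{e:ade}.

\begin{theorem}[see {\cite[Chapters 5 and 6]{Boas}}]\label{t:unique}
A function $h$ vanishes identically in each of the following cases.
\begin{itemize}
\item[(i)] It is tempered on $\{\im x>b\}$ and vanishes at distinct points $x_j\sim2\pi ij$, $j\to\infty$.
\item[(ii)] It is tempered on $\{|\arg(x-x_0)|<3\pi/4\}$ for some real $x_0$, and $h(x)=O(e^{-cx})$ as $x\to+\infty$.
\end{itemize}
\end{theorem}

In both cases one first divides by a polynomial to make $h$ bounded. In (i) the zeros then violate the Blaschke condition. In (ii) the variable $(x-x_0)^{2/3}$ gives a bounded function on the right half-plane that decays faster than every exponential on the positive axis.

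Let $\PW$ be the class of entire functions $A$, with values in a finite-dimensional space, such that
\[
|A(a)|\le C(1+|a|)^Ce^{C|\re a|},\quad a\in\C.
\]
The next statement combines the theorems of Paley--Wiener--Schwartz and P\'olya.

\begin{theorem}[{\cite[Theorem 7.3.1]{Hormander}, \cite[Chapter 5]{Boas}}]\label{t:pw}
Each $A\in\PW$ has the form $A(a)=\langle\widehat A,e^{az}\rangle$ for a unique compactly supported distribution $\widehat A$ on the real $z$-axis. If $A\ne0$, the convex hull $J(A)$ of its support is the smallest compact convex set $J\subset\C$ such that, for every $\varepsilon>0$,
\[
|A(a)|\le C_\varepsilon\exp\Big(\max_{z\in J}\re(az)+\varepsilon|a|\Big),\quad a\in\C.
\]
\end{theorem}

We call $A\in\PW$ an \emph{exponential polynomial} if $\widehat A$ has finite support. Equivalently, $A$ is a finite sum of terms $a^me^{za}v$, with $m\ge0$ an integer, $z$ real and $v$ constant.

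\begin{lemma}\label{l:diagram}
Let $A,B\in\PW$ be nonzero and suppose that
\[
B(\omega a+a_0)=e^{p(a)}L(a)A(a),
\]
where $|\omega|=1$, $p$ is a polynomial, and $L$ is a polynomial matrix with polynomial inverse. Then $p(a)=\mu a+p(0)$ for some $\mu\in\C$, and $\omega J(B)=\mu+J(A)$.
\end{lemma}
\begin{proof}
The entire function $e^p$ is a quotient of two entire functions of order at most one, so $\deg p\le1$. Neither translation of the variable nor multiplication by $L^{\pm1}$ changes the smallest set in Theorem~\ref{t:pw}. This set is thus $\omega J(B)$ for the left-hand side and $\mu+J(A)$ for the right-hand side.
\end{proof}

\section{The three-stage model as a Markov process}\label{sec:model}

\subsection{The general case}

Let the promoter be an irreducible Markov chain $\xi(t)$ on $\{1,\dots,n\}$. For $i\ne j$ let $Q_{ij}$ be the rate of jumps from $j$ to $i$, and define the diagonal of $Q$ by $\one Q=0$. In state $i$, mRNA is transcribed at rate $\rho_i\ge0$. We assume that some $\rho_i$ is positive, and put
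\[
R=\operatorname{diag}(\rho_1,\dots,\rho_n),\quad \rho_+=\max_i\rho_i,\quad \rho_-=\min_i\rho_i.
\]
Each transcript decays at rate $\gamma>0$ and is translated at rate $k>0$. The unit of time is chosen so that each protein decays at rate $1$. Let $M(t)$ and $X(t)$ be the numbers of transcripts and proteins. The vectors $p_{m,l}=(\Pr(\xi=i,M=m,X=l))_{i}$ obey the master equation
\begin{equation}\label{e:master}
\begin{split}
\frac{dp_{m,l}}{dt}={}&Qp_{m,l}+R(p_{m-1,l}-p_{m,l})+\gamma\big((m+1)p_{m+1,l}-mp_{m,l}\big)\\
&+km(p_{m,l-1}-p_{m,l})+(l+1)p_{m,l+1}-lp_{m,l}.
\end{split}
\end{equation}
The classical three-stage model has $n=2$ and $\rho_-=0$.

The process is irreducible and nonexplosive. Its stationary version is obtained by running a stationary promoter from time $-\infty$, and we use this version throughout. Define
\[
F_i(w,u)=\E\big[1_{\{\xi(0)=i\}}(1+u)^{M(0)}(1+w/k)^{X(0)}\big],\qquad G(x)=\one F(x,0).
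\]
The probability generating function of the protein number is $G(k(z-1))$.

A transcript made at time $-t$, together with its proteins, contributes a factor whose mean $1+U(t)$ is determined by the backward equation
\begin{equation}\label{e:U}
U'=-\gamma U+we^{-t}(1+U),\quad U(0)=u.
\end{equation}
Given $\xi$, the transcription times form a Poisson process, so that
\begin{equation}\label{e:FK0}
F_i(w,u)=\E\Big[1_{\{\xi(0)=i\}}\exp\int_0^\infty\rho_{\xi(-t)}U(t)\,dt\Big]
\end{equation}
for $w,u\ge0$. The function $U$ decays exponentially, locally uniformly in $(w,u)\in\C^2$. Hence $F$ is entire and \eqref{e:FK0} holds on $\C^2$. In particular, $F_i>0$ for all real arguments. The steady state form of \eqref{e:master} becomes
\begin{equation}\label{e:pde}
w\,\partial_wF+\big(\gamma u-w(1+u)\big)\partial_uF=(Q+uR)F.
\end{equation}

When $\gamma\in\frac12+\Z$ we shall need the following condition.
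\begin{itemize}
\item[(H)] Each of $\rho_+,\rho_-$ is attained at exactly one state $i_+,i_-$, and for each sign the vectors $(Q-R)^je_{i_\pm}$, $j\ge0$, span $\C^n$.
\end{itemize}

\begin{theorem}\label{t:main}
Suppose that $\gamma\notin\frac12+\Z$ or that {\rm(H)} holds. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\rho_1=\dots=\rho_n$;
\item[(b)] $G$ is differentially algebraic;
\item[(c)] $G$ is differentially algebraic over $\K$.
\end{itemize}
\end{theorem}

That (a) implies (b) is known and is recalled in Example~\ref{ex:two}, and (b) clearly implies (c). Sections~\ref{sec:structure} and~\ref{sec:proof} prove that (c) implies (a).

If $n=2$ and $\rho_1\ne\rho_2$, then (H) holds because $Q_{12},Q_{21}>0$. Since $\K$ is invariant under real affine changes of variable, we obtain the following.

\begin{corollary}\label{c:three}
For a two-state promoter with $\rho_1\ne\rho_2$, and for all positive switching, translation and degradation rates, the stationary protein generating function satisfies no equation \eqref{e:ade}. In particular, it has no closed form.
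\end{corollary}

\begin{remark}[Continuous protein levels]\label{r:cont}
Replace $X$ by a concentration $\widetilde X$ with $\widetilde X'=kM-\widetilde X$. Then $(\xi,M,\widetilde X)$ is a piecewise deterministic Markov process. Given the path of $M$, the number $X(0)$ is Poisson with mean $k\int_0^\infty M(-t)e^{-t}dt=\widetilde X(0)$. Thus $\E e^{s\widetilde X(0)}=G(ks)$, and Theorem~\ref{t:main} and Corollary~\ref{c:three} apply to the Laplace transform of the stationary concentration.
\end{remark}

\begin{remark}[Condition (H) is generic]
Fix a strongly connected graph of allowed promoter transitions. Failure of the vectors $(Q-R)^je_i$ to span $\C^n$ is a polynomial condition on the rates. To see that it is not an identity, retain only a spanning tree directed away from $i$, and give $Q-R$ distinct diagonal entries. The eigenvalues are then distinct and every left eigenvector has a nonzero $i$th entry, so the vectors span. Hence (H) holds for almost all rates on each graph.
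\end{remark}

\subsection{Solvable cases}

\begin{example}[Constitutive transcription]\label{ex:two}
Suppose that all $\rho_i$ equal $\rho$. Since $U$ is affine in $u$, \eqref{e:FK0} gives $\one F(w,u)=G(w)e^{uy(w)}$ with $y$ entire. Substitution into \eqref{e:pde} yields
\[
G'=yG,\qquad xy'+(\gamma-x)y=\rho.
\]
Thus $G$ is differentially algebraic, and we recover the formula of \cite{Bokes},
\[
G(x)=\exp\Big(\frac\rho\gamma\int_0^x{}_1F_1(1;1+\gamma;s)\,ds\Big).
\]
\end{example}

\begin{example}[Instantaneous bursts]
The bursting approximation replaces each transcript by a geometric batch of proteins with mean $\bar b=k/\gamma$. The vector $g(z)$ of stationary generating functions then satisfies
\[
(z-1)g'(z)=\Big(Q+\frac{\bar b(z-1)}{1-\bar b(z-1)}R\Big)g(z).
\]
So $\one g$ is differentially algebraic for every promoter. For $n=1$ this gives the negative binomial distribution \cite{MTY,SS}, and for $n=2$ the hypergeometric solution of \cite{SS}. The approximation corresponds to $\gamma\to\infty$ with $\bar b$ fixed. By Corollary~\ref{c:three}, the solvability of the two-state model in this limit does not persist for any finite $\gamma$.
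\end{example}

\section{Analytic structure of the generating function}\label{sec:structure}

\subsection{A factorization}

For $w\in\LL$ put
\[
\kappa(w)=w^\gamma e^{-w},\qquad \Phi(w)=\sum_{j=0}^\infty\frac{w^{j+1-\gamma}}{j!\,(j+1-\gamma)}.
\]
If $\gamma$ is an integer, the term with $j=\gamma-1$ is to be read as $(\log w)/j!$. Then $\Phi'=1/\kappa$, and the characteristic curves of \eqref{e:pde} are
\begin{equation}\label{e:char}
u_a(w)=\kappa(w)\big(a-\Phi(w)\big),\quad a\in\C,\qquad u_a'=\Big(\frac\gamma w-1\Big)u_a-1.
\end{equation}
The function $Y(w,a)=F(w,u_a(w))$ is holomorphic on $\LL\times\C$ and solves
\begin{equation}\label{e:ode}
w\,\partial_wY=\big(Q+u_a(w)R\big)Y.
\end{equation}
Moreover, $G(x)=\one Y(x,\Phi(x))$. Since $u_a(we^{-t})$ solves the equation in \eqref{e:U}, stationarity of $\xi$ gives
\begin{equation}\label{e:FK}
Y_i(w,a)=\E\Big[1_{\{\xi(\log w)=i\}}\exp\int_0^w\rho_{\xi(\log y)}u_a(y)\frac{dy}y\Big],\quad w>0.
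\end{equation}

Let $a_\pm=\lim_{t\to\infty}\Phi(te^{\pm i\pi})$. Hankel's formula and the asymptotic expansion of the incomplete gamma function \cite[(5.9.2), (8.11.2)]{DLMF} give
\begin{gather}
d:=a_+-a_-=\frac{2\pi i}{\Gamma(\gamma)}\ne0,\label{e:d}\\
\Phi(w)=a_\pm+\frac{1+O(1/w)}{\kappa(w)},\quad |w|\to\infty,\quad 0\le\pm\arg w\le\pi.\label{e:Phi}
\end{gather}
Hence $u_0=-\kappa\Phi$ satisfies $u_0(w)=-1+O(1/w)$ as $w\to\infty$ in $|\arg w|\le\pi/4$. From the series, $u_0(w)=O(w|\log w|)$ as $w\downarrow0$. In particular, $u_0$ is bounded on $(0,\infty)$. We also note that $u_a=a\kappa+u_0$ and $\int_0^\infty\kappa(w)\,dw/w=\Gamma(\gamma)$.

We next normalize the solutions of \eqref{e:ode} at $+\infty$. Let $Z(w)$ be the fundamental matrix for $a=0$ with $Z(1)=I$. By Gronwall's inequality,
\begin{equation}\label{e:Z}
|Z(w)Z(y)^{-1}|\le\max(w/y,y/w)^C,\quad w,y>0.
\end{equation}
For $w\ge1$ we solve
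\[
T(w,a)=I-a\int_w^\infty Z(w)Z(y)^{-1}R\,T(y,a)\,Z(y)Z(w)^{-1}\kappa(y)\frac{dy}y
\]
by iteration. Since $\int_w^\infty(y/w)^{2C}\kappa(y)\,dy/y=O(\kappa(w)/w)$, the $m$th term is bounded by $(C|a|\kappa(w)/w)^m/m!$. Thus $T$ is entire in $a$ and
\begin{equation}\label{e:T}
|T(w,a)-I|\le\exp\big(C|a|\kappa(w)/w\big)-1,\quad w\ge1.
\end{equation}
Differentiation shows that $\Psi=TZ$ solves \eqref{e:ode}. By \eqref{e:T} it is a fundamental matrix, and the equation extends it holomorphically to $\LL\times\C$. Define an entire column vector $A$ and a row vector $f$ on $\LL$ by
\[
Y(w,a)=\Psi(w,a)A(a),\qquad f(x)=\one\Psi(x,\Phi(x)).
\]
We have obtained the factorization
\begin{equation}\label{e:fact}
G(x)=f(x)A(\Phi(x)).
\end{equation}

Although $G$ is entire, $f$ and $\Phi$ are multivalued. Put $\omega=e^{2\pi i\gamma}$ and
\[
\tau(a)=\begin{cases}\omega a,&\gamma\notin\Z,\\ a-d,&\gamma\in\Z.\end{cases}
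\]
The series for $\Phi$ gives $\tau(\Phi(we^{2\pi i}))=\Phi(w)$, and hence $u_a(we^{2\pi i})=u_{\tau(a)}(w)$. Consequently,
\[
\Psi(we^{2\pi i},a)=\Psi(w,\tau(a))N(a)
\]
for an entire, everywhere invertible matrix $N$. Because $F$ is single-valued, $Y(we^{2\pi i},a)=Y(w,\tau(a))$. It follows that
\begin{equation}\label{e:mon}
A(\tau(a))=N(a)A(a),\qquad f(xe^{2\pi i})=f(x)\,N\big(\tau^{-1}(\Phi(x))\big).
\end{equation}

\begin{proposition}\label{p:growth}
The function $A$ belongs to $\PW$. The function $f$ is tempered on
\[
\Omega=\{x:\re x>b_0\ \text{or}\ |\im x|>b_0\},\quad b_0=2\gamma+1.
\]
\end{proposition}
\begin{proof}
Take $w=|a|+C_1$, with $C_1$ so large that $|T(w,a)-I|\le\frac12$ for every $a$. By \eqref{e:FK},
\[
|Y(w,a)|\le C\exp\Big(\rho_+\int_0^w|\re u_a(y)|\frac{dy}y\Big)\le Cw^Ce^{\rho_+\Gamma(\gamma)|\re a|}.
\]
Since $A(a)=Z(w)^{-1}T(w,a)^{-1}Y(w,a)$, the first claim follows from \eqref{e:Z}.

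For the second claim it is enough to consider large $x\in\Omega$. Put $a=\Phi(x)$, so that $|a|\le Ce^{|x|}$ by \eqref{e:Phi}. Join $x$ horizontally to $3|x|+i\im x$, and then vertically to $3|x|$. On the horizontal segment $\re(\gamma/w-1)\le-\frac12$. As $u_a(x)=0$, equation \eqref{e:char} gives $|u_a|\le2$ there. On the vertical segment both $a\kappa$ and $u_0$ are bounded, uniformly in $x$. The integral of $|dw/w|$ along the path is $O(\log|x|)$, and $|\Psi(3|x|,a)|\le C|x|^C$ by \eqref{e:Z} and \eqref{e:T}. Gronwall's inequality for \eqref{e:ode} along the path now gives $|\Psi(x,a)|\le C|x|^C$.
\end{proof}

The next lemma allows $x$ and $\Phi(x)$ to be treated as independent variables.

\begin{lemma}\label{l:sep}
Let $h_1,\dots,h_m$ be tempered on a half-plane $\{\pm\im x>b\}$, $b>0$, and let $g_1,\dots,g_m$ be entire. If $\sum_\nu h_\nu(x)g_\nu(\Phi(x))=0$ on the half-plane, then $\sum_\nu h_\nu(x)g_\nu(a)=0$ for all $x$ in the half-plane and all $a\in\C$.
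\end{lemma}
\begin{proof}
We treat the upper half-plane; the other case follows by complex conjugation. By \eqref{e:Phi},
\[
\Phi\big(2\pi ij+\gamma\log(2\pi ij)+t\big)\to a_++e^t,\quad j\to\infty,
\]
locally uniformly in $t$. For fixed $a\ne a_+$, Hurwitz's theorem gives distinct points $x_j\sim2\pi ij$ with $\Phi(x_j)=a$. The tempered function $\sum_\nu h_\nu(x)g_\nu(a)$ vanishes at these points, so it is zero by Theorem~\ref{t:unique}(i). Continuity gives the case $a=a_+$.
\end{proof}

\subsection{Behavior on the real axis}

In this subsection we assume that $\rho_+>\rho_-$. The first result reflects the fact that the promoter cannot transcribe at its highest rate forever.

\begin{proposition}\label{p:noexp}
The function $G$ cannot be written on $\Omega$ as a finite sum
\[
\sum_{z,m}h_{z,m}(x)\Phi(x)^me^{z\Phi(x)},
\]
with $z$ real, $m\ge0$ an integer, and each $h_{z,m}$ tempered on $\Omega$.
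\end{proposition}
\begin{proof}
Let $x\to+\infty$, and put $a=\Phi(x)\sim x^{-\gamma}e^x$ and $z_+=\rho_+\Gamma(\gamma)$. We claim that
\begin{equation}\label{e:real}
\liminf_{x\to\infty}\frac{\log G(x)}{\Phi(x)}\ge z_+,\qquad G(x)\le Ce^{z_+\Phi(x)-cx}.
\end{equation}
Note that $u_a>0$ on $(0,x)$. For fixed $t$, the event that $\rho_{\xi(s)}=\rho_+$ for all $|s|\le t$ has positive probability. Restricting \eqref{e:FK} to this event gives
\[
\log G(x)\ge\rho_+a\int_{e^{-t}}^{e^t}\kappa(w)\frac{dw}w-C_t.
\]
Letting $x\to\infty$ and then $t\to\infty$ proves the first inequality.

For the second, we have $\int_0^xu_a\,dw/w\le a\Gamma(\gamma)+C$. Also, $u_a\ge1$ on $[e^{-x/(2\gamma)},1]$ for large $x$. Therefore
\[
G(x)\le Ce^{z_+a}\,\E\exp\Big(-\int_{-x/(2\gamma)}^0(\rho_+-\rho_{\xi(s)})\,ds\Big).
\]
The expectation is the survival probability of a finite irreducible chain that is killed at a positive rate in at least one state. It is thus $O(e^{-cx})$, and \eqref{e:real} follows.

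Now suppose that $G$ has the stated form, and let $(z,m)$ be the lexicographically largest pair with $h_{z,m}\not\equiv0$. Then
\[
G(x)\Phi(x)^{-m}e^{-z\Phi(x)}=h_{z,m}(x)+O(e^{-x/2}).
\]
The first part of \eqref{e:real} gives $z\ge z_+$. The second then gives $h_{z,m}(x)=O(e^{-cx})$. Since $\Omega$ contains the sector $|\arg(x-2b_0)|<3\pi/4$, this contradicts Theorem~\ref{t:unique}(ii).
\end{proof}

The following sharper estimate is needed only when $\gamma\in\frac12+\Z$.

\begin{proposition}\label{p:window}
Assume {\rm(H)} and let $q_\pm=-Q_{i_\pm i_\pm}$. For a sufficiently large constant $K$ put
\[
\alpha(x)=\frac K{\kappa(x)},\qquad s_\pm(x)=e^{\pm\rho_\pm\Gamma(\gamma)\alpha(x)}\,\alpha(x)^{-q_\pm/\gamma}\,x^{-\rho_\pm-q_\pm}.
\]
Then, for each sign and every nonzero row vector $\ell$,
\[
\max_{x\le y\le2x}\frac{|\ell A(\pm\alpha(y))|}{s_\pm(y)}\asymp|\ell Z(x)^{-1}|,\quad x\to+\infty.
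\]
\end{proposition}
\begin{proof}
Fix a sign and write $i=i_\pm$, $q=q_\pm$, $\alpha=\alpha(x)$, $a=\pm\alpha$, and $\beta(w)=\alpha\kappa(w)$. Thus $u_a=\pm\beta+u_0$. The entries of $Y(w,a)$ are positive for $w>0$, and we set $\eta=\sum_{j\ne i}Y_j/Y_i$. Let $\delta=\min_{j\ne i}|\rho_j-\rho_i|>0$. Since $\pm(\rho_j-\rho_i)\le-\delta$ for $j\ne i$, equation \eqref{e:ode} gives
\begin{equation}\label{e:ratio}
w(\log Y_i)'=\rho_iu_a-q+O(\eta),\qquad w\eta'\le q+(C_0-\delta\beta)\eta,
\end{equation}
where $C_0=q+\rho_+\sup_{w>0}|u_0(w)|$. Choose $K$ so that $\delta K\ge2(C_0+\gamma)$ for both signs.

For $x>\gamma$ let $w_0\in(0,\gamma)$ satisfy $\kappa(w_0)=\kappa(x)$. Then $w_0^\gamma\asymp1/\alpha$, and $\beta\ge K$ on $[w_0,x]$. As $x\to\infty$ we have $Y(w_0,a)\to F(0,\pm K)$, whose entries are positive. On $[w_0,x]$,
\[
w(\beta\eta)'\le\beta q+(\gamma+C_0-\delta\beta)\beta\eta\le\beta\big(q-\tfrac12\delta\beta\eta\big).
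\]
Hence $\beta\eta\le C$ on this interval, uniformly for large $x$, and
\[
\int_{w_0}^x\eta\,\frac{dw}w\le\frac C\alpha\int_{w_0}^xw^{-\gamma-1}e^w\,dw=O(1).
\]
We also have
\[
\int_{w_0}^xu_a\frac{dw}w=a\Gamma(\gamma)-\log x+O(1).
\]
Integrating the first relation in \eqref{e:ratio} therefore gives $Y_i(x,a)\asymp s_\pm(x)$. The second relation gives $w\eta'\le q$ on $[w_0,x]$, so that
\[
\eta(x)\le\frac C{\beta(x-\sqrt x)}+q\log\frac x{x-\sqrt x}\to0.
\]
By \eqref{e:T}, $T(x,a)=I+O(1/x)$. Writing $\zeta(x)=\ell Z(x)^{-1}$, we conclude that
\[
\ell A(a)=\zeta(x)T(x,a)^{-1}Y(x,a)=Y_i(x,a)\,\zeta(x)\big(e_i+o(1)\big).
\]

Finally, $x\zeta'=-\zeta(Q+u_0R)$ and $u_0\to-1$. Thus $\zeta(tx)=\zeta(x)(t^{R-Q}+o(1))$ uniformly for $1\le t\le2$. By (H), the map $v\mapsto\max_{1\le t\le2}|v\,t^{R-Q}e_i|$ is a norm on row vectors. The equivalence of norms gives the result.
\end{proof}

\section{Absence of a differential equation}\label{sec:proof}

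We now prove that (c) implies (a) in Theorem~\ref{t:main}. Throughout this section we assume that $P[G]=0$, with $P$ as in \eqref{e:ade}, and that $\rho_+>\rho_-$. We shall reach a contradiction.

\subsection{Symmetries of the equation}

For an entire function $B\colon\C\to\C^n$ define
\[
G_B(x)=f(x)B(\Phi(x)),\quad x\in\LL,\qquad V=\{B:P[G_B]=0\}.
\]
By \eqref{e:fact}, $A\in V$. The set $V$ is closed under locally uniform limits.

\begin{lemma}\label{l:sym}
If $B\in V$ and $\phi$ is an invertible affine map of $\C$, then $B\circ\phi\in V$. Moreover, $NV=V$.
\end{lemma}
\begin{proof}
Let $\theta=(a-a_+)\,d/da$ and $\lambda=\Phi'/(\Phi-a_+)$. By \eqref{e:Phi}, $\lambda$ is holomorphic and bounded on $\{\im x>b\}$ for large $b$. We have
\[
\frac d{dx}B(\Phi(x))=\lambda(x)\,(\theta B)(\Phi(x)).
\]
Together with Proposition~\ref{p:growth}, this shows that
\[
P[G_B](x)=\widetilde P\big(x;B(a),\theta B(a),\dots,\theta^rB(a)\big)\Big|_{a=\Phi(x)},
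\]
where the polynomial $\widetilde P$ does not depend on $B$ and has coefficients tempered on an upper half-plane. By Lemma~\ref{l:sep} and analytic continuation, $B\in V$ if and only if
\[
\widetilde P\big(x;B(a),\dots,\theta^rB(a)\big)=0
\]
for all $x$ in that half-plane and all $a\in\C$. The substitutions $a\mapsto a_++\sigma(a-a_+)$, $\sigma\ne0$, commute with $\theta$, so they preserve this condition.

The same argument in the lower half-plane gives invariance under dilations centered at $a_-$. The two centers are distinct by \eqref{e:d}. A commutator of dilations with different centers gives a nonzero translation, and its conjugates by dilations give all translations. So these dilations generate the affine group, which proves the first claim.

The coefficients of $P$ are single-valued. Hence $G_B(x)$ solves \eqref{e:ade} if and only if $G_B(xe^{2\pi i})$ does. By \eqref{e:mon}, the latter function is $G_{(NB)\circ\tau^{-1}}(x)$. Since $\tau$ is affine, $B\in V$ if and only if $NB\in V$.
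\end{proof}

The rescalings of $N$ thus generate a group that maps solutions to solutions. A differential equation has too few solutions for this group to be large, and this is the content of the next result.

\begin{proposition}\label{p:nil}
There are subspaces $W'\subset W\subset\C^n$, invariant under every $N(a)$, with the following properties.
\begin{itemize}
\item[(i)] $A$ takes its values in $W$, and $f(x)v=0$ for all $v\in W'$ and $x\in\LL$.
\item[(ii)] On $E=W/W'$, the function $N(a)^{-1}N'(a)$ is a polynomial. Its coefficients lie in a nilpotent Lie algebra $\h\subset\operatorname{End}(E)$ that is normalized by $N(0)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\GG$ be the group of entire maps $g\colon\C\to GL_n(\C)$ with $gV=V$. It is closed under locally uniform convergence within the group of all such maps. By Lemma~\ref{l:sym}, it is invariant under invertible affine substitutions and contains $N$. It also contains the constant map $N(0)=\lim_{\sigma\to0}N(\sigma\,\cdot)$.

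Let $\g$ be the set of entire matrix functions $H$ such that $e^{tH}\in\GG$ for all $t\in\C$. The product formulas
\[
e^{H+\tilde H}=\lim_{m\to\infty}\big(e^{H/m}e^{\tilde H/m}\big)^m,\qquad
e^{[H,\tilde H]}=\lim_{m\to\infty}\big(e^{H/m}e^{\tilde H/m}e^{-H/m}e^{-\tilde H/m}\big)^{m^2}
\]
hold locally uniformly in $a$. So $\g$ is a closed complex Lie algebra. It is invariant under invertible affine substitutions and under conjugation by $\GG$. Since
\[
\big(N(a)^{-1}N(e^{t/m}a)\big)^m\to\exp\big(t\,aN(a)^{-1}N'(a)\big),
\]
it contains $aN(a)^{-1}N'(a)$.

If $H\in\g$, then each term of its Taylor series belongs to $\g$, because the term of degree $m$ is $\frac1{2\pi}\int_0^{2\pi}H(e^{it}a)e^{-imt}dt$. Let $\g_m$ be the space of constant matrices $H$ with $a^mH\in\g$. If $H\in\g_m$, then $(a+1)^mH\in\g$. Consequently,
\[
\g_0\supset\g_1\supset\g_2\supset\cdots,\qquad[\g_l,\g_m]\subset\g_{l+m},
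\]
and $N(0)$ normalizes each $\g_m$. These spaces are finite-dimensional, so for large $m$ they equal a fixed space $\g_\infty$. Furthermore,
\begin{equation}\label{e:H}
N(a)^{-1}N'(a)=\sum_{m\ge0}H_ma^m,\quad H_m\in\g_{m+1}.
\end{equation}

We claim that
\begin{equation}\label{e:kill}
G_{HB}=0\quad\text{for all }H\in\g_\infty,\ B\in V.
\end{equation}
Suppose not. Choose $x_0\in\LL$ such that $G_{HB}(x_0)\ne0$ and the coefficients of $P$ are finite and not all zero at $x_0$. Put
\[
\Theta(x,s)=f(x)e^{sH}B(\Phi(x)),
\]
so that $\partial_s\Theta(x_0,0)\ne0$. For every polynomial $\phi$ we have $\phi H\in\g$. Hence $y(x)=\Theta(x,s(x))$ solves \eqref{e:ade} whenever $s=\phi\circ\Phi$. Because $\Phi'(x_0)\ne0$, the values $s(x_0),\dots,s^{(r)}(x_0)$ can be prescribed arbitrarily. The map sending these values to $y(x_0),\dots,y^{(r)}(x_0)$ has a triangular Jacobian matrix at the origin, with all diagonal entries equal to $\partial_s\Theta(x_0,0)$. Its image therefore contains an open subset of $\C^{r+1}$. The nonzero polynomial $P(x_0,\cdot)$ vanishes on this set, which is impossible. This proves \eqref{e:kill}.

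Now let
\[
W=\operatorname{span}\{B(a):B\in V,\ a\in\C\},\qquad W'=\operatorname{span}\{Hv:H\in\g_\infty,\ v\in W\}.
\]
The space $W$ is invariant under the constant elements of $\GG$, and hence under $N(0)$ and $\g_0$. Thus $W'\subset W$. Since $N(0)$ and $\g_0$ normalize $\g_\infty$, they also preserve $W'$. Integrating \eqref{e:H} shows that every $N(a)$ preserves both spaces.

By \eqref{e:kill}, Proposition~\ref{p:growth} and Lemma~\ref{l:sep}, we have $f(x)HB(a)=0$ for all $x$ and $a$ whenever $H\in\g_\infty$ and $B\in V$. This gives (i). For large $m$, the space $\g_m$ acts as zero on $E$. So the image $\h$ of $\g_1$ in $\operatorname{End}(E)$ is nilpotent, and the series \eqref{e:H} terminates on $E$. This gives (ii).
\end{proof}

Let $\bar A\in\PW$ be the image of $A$ in $E$. By (i), $f(x)$ defines a linear form on $E$ and
\begin{equation}\label{e:factE}
G(x)=f(x)\bar A(\Phi(x)).
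\end{equation}
In particular, $E\ne0$. From now on $N$ denotes the induced map on $E$.

A finite-dimensional complex representation of a nilpotent Lie algebra is the direct sum of its generalized weight spaces \cite[Chapter II, \S4]{Jacobson}. Thus $E=\bigoplus_\chi E_\chi$, where the $\chi$ are linear forms on $\h$ and the operators $H-\chi(H)$, $H\in\h$, are simultaneously strictly triangular on $E_\chi$. Let $E_\chi^j$ be the span of the images of $E_\chi$ under products of $j$ such operators. These spaces decrease from $E_\chi^0=E_\chi$ to $0$. Since $N(0)$ normalizes $\h$, there is a permutation $\chi\mapsto\chi'$ with $N(0)E_\chi^j=E_{\chi'}^j$ for all $j$.

Integrating the polynomial equation in Proposition~\ref{p:nil}(ii) on $E_\chi$, we obtain
\begin{equation}\label{e:N}
N(a)|_{E_\chi}=e^{p_\chi(a)}N(0)S_\chi(a).
\end{equation}
Here $p_\chi$ is a polynomial with $p_\chi(0)=0$. The matrix $S_\chi$ is a finite sum of iterated integrals of the strictly triangular part. So $S_\chi$ is a polynomial, induces the identity on each $E_\chi^j/E_\chi^{j+1}$, and has a polynomial inverse.

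\subsection{The general case}

Suppose that $\gamma\notin\frac12+\Z$. We show that each nonzero component $\bar A_\chi$ of $\bar A$ is an exponential polynomial.

If $\gamma$ is not an integer, then $\omega$ is not real. By \eqref{e:mon} and \eqref{e:N},
\[
\bar A_{\chi'}(\omega a)=e^{p_\chi(a)}N(0)S_\chi(a)\bar A_\chi(a).
\]
Lemma~\ref{l:diagram} gives $\omega J(\bar A_{\chi'})=\mu+J(\bar A_\chi)$. Both $J(\bar A_{\chi'})$ and $J(\bar A_\chi)$ are real intervals, so both must be single points. Hence $\bar A_\chi$ is an exponential polynomial.

If $\gamma$ is an integer, let $m$ be the order of the permutation $\chi\mapsto\chi'$. Applying \eqref{e:mon} and \eqref{e:N} $m$ times gives
\[
\bar A_\chi(a-md)=e^{p(a)}L(a)\bar A_\chi(a),
\]
where $p$, $L$ and $L^{-1}$ are polynomials. The matrix $L(a)$ preserves each $E_\chi^j$ and induces the constant map $N(0)^m$ on $E_\chi^j/E_\chi^{j+1}$. Lemma~\ref{l:diagram} gives $J(\bar A_\chi)=\mu+J(\bar A_\chi)$, so $\mu=0$ and $p$ is constant. In a suitable basis, $e^pL(a)$ is therefore triangular with constant diagonal entries $\nu_j$. The coordinates $A_j$ of $\bar A_\chi$ then satisfy
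\[
A_j(a-md)-\nu_jA_j(a)=\sum_{l<j}e^pL_{jl}(a)A_l(a).
\]
Suppose that the $A_l$ with $l<j$ are exponential polynomials. Then $(e^{-mdz}-\nu_j)\widehat A_j$ has finite support. The first factor has isolated zeros and $\widehat A_j$ has compact support, so $\widehat A_j$ has finite support. By induction, $\bar A_\chi$ is an exponential polynomial.

In both cases $\bar A(a)$ is a finite sum $\sum a^me^{za}v_{z,m}$ with real $z$. By \eqref{e:factE},
\[
G(x)=\sum_{z,m}\big(f(x)v_{z,m}\big)\Phi(x)^me^{z\Phi(x)}.
\]
The coefficients are tempered on $\Omega$ by Proposition~\ref{p:growth}. This contradicts Proposition~\ref{p:noexp}.

\subsection{Half-integer ratios of the degradation rates}

Suppose that $\gamma\in\frac12+\Z$ and that (H) holds. Now $\tau(a)=-a$, and a reflection does not force an interval to be a point. We compare the two ends of the real axis instead.

Fix a weight $\chi$. Choose a nonzero linear form $\tilde\ell$ on $E$ that vanishes on $E_\chi^1$ and on the other weight spaces, and put $\ell=\tilde\ell N(0)^{-1}$. By \eqref{e:N}, $\ell N(a)=e^{p_\chi(a)}\tilde\ell$ on $E$. Pull both forms back to $W$ and extend them to row vectors on $\C^n$. Since $A$ takes values in $W$, \eqref{e:mon} gives $\ell A(-a)=e^{p_\chi(a)}\tilde\ell A(a)$. Neither side vanishes identically, by Proposition~\ref{p:window}. So Lemma~\ref{l:diagram} yields
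\begin{equation}\label{e:reflect}
\ell A(-a)=e^{\mu a}\,\tilde\ell A(a),\quad a\in\C.
\end{equation}

In the notation of Proposition~\ref{p:window}, let
\[
D_\pm(x)=\frac{|\ell A(\pm\alpha(x))|+|\tilde\ell A(\pm\alpha(x))|}{s_\pm(x)}.
\]
That proposition shows that
\begin{equation}\label{e:comp}
\max_{[x,2x]}D_+\asymp|\ell Z(x)^{-1}|+|\tilde\ell Z(x)^{-1}|\asymp\max_{[x,2x]}D_-.
\end{equation}
On the other hand, applying \eqref{e:reflect} at $a=\alpha(x)$ and at $a=-\alpha(x)$ gives $D_-=\Delta D_+$, where
\[
\Delta(x)=e^{\alpha(x)\re\mu}\,\frac{s_+(x)}{s_-(x)}=e^{c_1\alpha(x)}\,\alpha(x)^{c_2}\,x^{\gamma c_2-(\rho_+-\rho_-)}.
\]
Here $c_1$ is a real constant and $c_2=(q_--q_+)/\gamma$. Recall that $\alpha(x)=Kx^{-\gamma}e^x$. If $(c_1,c_2)\ne(0,0)$, then $\Delta$ tends to $0$ or to $\infty$. Otherwise $\Delta(x)=x^{-(\rho_+-\rho_-)}$, which tends to $0$. Each possibility contradicts \eqref{e:comp}. The proof of Theorem~\ref{t:main} is complete. \qed

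\section{Conclusions and summary}\label{sec:conclusions}

Corollary~\ref{c:three} shows that the three-stage model has no closed-form protein generating function, and that no special choice of positive rate constants restores one. By Remark~\ref{r:cont}, treating the protein level as continuous does not help. The model thus needs all three stages to be unsolvable in this sense, since removing any one of them gives a known explicit formula. In particular, the assumption of instantaneous bursts made in \cite{FCX,MTY,SS} cannot be dropped for a switching gene without losing such formulas.

Theorem~\ref{t:main} extends the conclusion to multistate promoters and identifies constitutive transcription as the only solvable case. One case is not covered: $n\ge3$, $\gamma\in\frac12+\Z$, and a promoter that violates (H). Proposition~\ref{p:nil} remains valid there, but we do not have the lower bound of Proposition~\ref{p:window}.

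The results concern closed form as defined in Section~\ref{sec:notation}. They do not exclude infinite series or expectations such as \eqref{e:FK0}. Nor do they exclude, in general, definite integrals and special functions in which the generating variable enters as a parameter. They also place no limit on numerical accuracy, since $F$ is entire and \eqref{e:pde} determines its Taylor coefficients recursively.

\end{document}
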